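\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{theoremalpha}{Theorem}
\renewcommand{\thetheoremalpha}{\Alph{theoremalpha}}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\alph{enumi})}

\newcommand{\OO}{\mathcal O}
\newcommand{\PP}{\mathbb P}
\newcommand{\cP}{\mathcal P}
\newcommand{\ww}{\mathbf w}
\newcommand{\vv}{\mathbf v}
\newcommand{\ee}{\mathbf e}
\newcommand{\m}{\mathfrak m}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\DeclareMathOperator{\Tor}{Tor}
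\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ap}{Ap}
\DeclareMathOperator{\ev}{ev}

\title{Sharp Weighted Syzygy Bounds for Pointed Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $R_d$ be the section ring of $\OO_C(dP)$, where $(C,P)$ is a pointed curve of genus $g$. For a general pointed curve, in any characteristic, we determine the degrees of the minimal generators of $R_d$ for every $d$ by proving a maximal rank theorem for multiples of a point. Whenever $R_d$ is not generated in degree $1$, we obtain the degrees of its relations and the exact range of the weighted $N_p$ condition. If moreover $d>g$, we obtain the whole Betti table, and for $d\leq g$ we obtain it up to the table of a curvilinear scheme. For arbitrary pointed curves we sharpen the column bounds of Banks, Cobb and Sayrafi, compute the Betti numbers of high degree, and give a sharp criterion for the weighted $N_p$ range to be determined by the weights.
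\end{abstract}

\maketitle

\section{Introduction}

Let $C$ be a smooth projective curve of genus $g\geq1$ over an algebraically closed field $k$, and let $P\in C$. For $d\geq 1$, the ring
\[
R_d=\bigoplus_{m\geq0}H^0(C,\OO_C(mdP))
\]
is minimally a quotient of a weighted polynomial ring $S_d$. We write $\ww$ for the list of weights and $\beta_{i,j}=\dim\Tor_i^{S_d}(R_d,k)_j$. For large $d$ all weights equal $1$, and Green's theorem \cite{Gr} governs the syzygies. Banks, Cobb and Sayrafi \cite{BCS} study the small values of $d$, and pose three problems: to find the weights, to locate the nonzero Betti numbers, and to measure how the complexity of the resolution depends on $d$.

Their results are stated in terms of the Weierstrass semigroup $H(P)$ and its largest gap $F$. Put
\[
q=\min\{m\geq1\mid md\in H(P)\},\qquad D=q+\lceil F/d\rceil .
\]
Deleting one entry $1$ and one entry $q$ from $\ww$ leaves a list $\vv=(v_1\leq\dots\leq v_s)$. Let $\vv_i$ and $\vv^i$ be the sums of its $i$ smallest and $i$ largest entries, and define $\ww^i$ likewise. Theorems A and B of \cite{BCS} say that all weights are at most $D$ and that, for $1\leq i\leq s$,
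\begin{equation}\label{eq:BCS}
\beta_{i,j}\neq0\quad\Longrightarrow\quad \vv_i+v_1\leq j\leq \vv^i+D.
\end{equation}
The ring $R_d$ is Cohen--Macaulay, so the \emph{weighted $N_p$ condition} of Brown and Erman \cite{BE} means that $\beta_{i,j}=0$ for $1\leq i\leq p$ and $j>\ww^{i+1}$. Theorem C of \cite{BCS} gives weighted $N_{g-1-\binom{d-g}2}$ when $d>F$ and this index is nonnegative.

Wei \cite[Theorem G]{Wei} extended \eqref{eq:BCS} to section rings in which two minimal generators have no common zero. He also showed that if $D$ occurs as a weight, then the upper bound is attained in every column, and weighted $N_p$ first fails when $p$ is the multiplicity of $D$. These results do not say how often $D$ occurs, even for a general pointed curve, nor what happens when it does not occur. We address both points.

We begin with the weights. A general pointed curve is \emph{ordinary}, meaning that its gaps are $1,\dots,g$. At an ordinary point $q=\lfloor g/d\rfloor+1$, and we set
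\begin{equation}\label{eq:rgamma}
r=qd-g,\qquad \gamma=d-r.
\end{equation}
Thus $\gamma$ is the remainder of $g$ modulo $d$. In lists of weights, exponents denote multiplicities.

\begin{theoremalpha}[Proposition \ref{prop:ordinary}, Theorem \ref{thm:maxrank}]\label{thm:A}
Let $g,d\geq1$. For a general pointed curve of genus $g$, in any characteristic,
\[
\ww=\bigl(1,\ q^{\,r},\ (q+1)^d,\dots,(2q-1)^d,\ (2q)^b\bigr),\qquad b=\max\Bigl\{0,\ \gamma-\binom r2\Bigr\}.
\]
In particular, $R_d$ is generated in degree $1$ if and only if $d>g$ and $\binom{d-g}2\geq g$.
\end{theoremalpha}

For $d>g$, this says that $\Sym^2H^0(\OO_C(dP))\to H^0(\OO_C(2dP))$ has maximal rank. Maximal rank is known for general line bundles \cite{BaE,JP,LOTZ,La}, and for certain twists of the canonical bundle by general points \cite{Ka}. The bundles $\OO_C(dP)$ form only a curve in the Picard variety, so those theorems do not apply to them. Our proof uses rational curves whose nodes identify $a$ with $\lambda a$ for a single scalar $\lambda$. On such a curve a difference operator makes the multiplication map linear in the equation of the nodes, and its rank is controlled by Cauchy determinants.

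The next result concerns every pointed curve. Let $w$ be the largest weight, and let $\sigma_i$ and $\tau_i$ be the least and greatest $j$ with $\beta_{i,j}\neq0$. For $J\subseteq\{1,\dots,s\}$ write $v_J=\sum_{a\in J}v_a$.

\begin{theoremalpha}\label{thm:B}
Let $(C,P)$ and $d$ be arbitrary, and let $1\leq i\leq s$.
\begin{enumerate}
\item Both $\sigma_i-\vv_i$ and $\tau_i-\vv^i$ are nondecreasing in $i$, and
\[
w\ \leq\ \tau_i-\vv^i\ \leq\ \min\Bigl\{D,\ \max\bigl\{w,\ \lfloor 3D/2\rfloor-v_{s-i+1}\bigr\}\Bigr\}.
\]
\item For $j>\vv^{i-1}+\lfloor 3D/2\rfloor$, the number $\beta_{i,j}$ equals the number of pairs $(J,a)$ with $|J|=i$, $\min J\leq a\leq s$ and $v_J+v_a=j$.
\end{enumerate}
\end{theoremalpha}

The upper bound in (a) is strictly smaller than that of \eqref{eq:BCS} whenever $w<D$ and $v_{s-i+1}>D/2$. It is attained in every column by the curves of Example \ref{ex:sharp}.

For a general pointed curve we can say much more. For a list $\mathbf c$ put $\Lambda_{\mathbf c}=\prod_{c\in\mathbf c}(1+ut^c)$, and let $\vv'$ consist of the entries of $\vv$ that exceed $q$.

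\begin{theoremalpha}[Proposition \ref{prop:formula}, Corollary \ref{cor:support}, Theorem \ref{thm:universal}]\label{thm:C}
For a general pointed curve there is a standard graded algebra $B$ with Hilbert function $(1,r-1,\gamma-b)$ such that
\begin{equation}\label{eq:formula}
\sum_{i,j}\beta_{i,j}u^it^j=1+\Lambda_{\vv}\sum_{v\in\vv'}t^v-\frac{\Lambda_{\vv'}-1}{u}+\Lambda_{\vv'}\sum_{i\geq1,\,j}\beta_{i,j}(B)\,u^it^{qj}.
\end{equation}
\begin{enumerate}
\item If $\gamma\geq\binom r2$, the last sum is $\sum_{i\geq1}\binom{i+1}2\binom{r+1}{i+2}u^it^{(i+2)q}$. This case includes every $d>g$ for which $R_d$ is not generated in degree $1$.
\item If $\gamma<\binom r2$, then $B$ has the Betti numbers of an embedding of the scheme $dP$ in $\PP^{r-1}$. If also $\operatorname{char}k=0$ and $g\geq r\gamma$ (for instance, if $g\geq d^2/4$), these are the Betti numbers of a general embedding of $\operatorname{Spec}k[\pi]/(\pi^d)$ in $\PP^{r-1}$.
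\item If $w\geq2$ and $1\leq i\leq s$, then $\beta_{i,j}\neq0$ for all $j$ with $\vv_i+q+1\leq j\leq\vv^i+w$. The column has at most one further nonzero entry at each end of this interval. The minimal relations have degrees $v_1+q+1,\dots,2w$, together with $2q$ exactly when $\gamma<\binom r2$.
\end{enumerate}
\end{theoremalpha}

Finally we determine where the weighted $N_p$ condition stops.

\begin{theoremalpha}\label{thm:D}
Let $(C,P)$ be arbitrary. Suppose that $R_d$ is not generated in degree $1$, and let $\mu$ be the multiplicity of the largest weight $w$.
\begin{enumerate}
\item Weighted $N_\mu$ fails.
\item Weighted $N_{\mu-1}$ holds if $2w\geq\lfloor3D/2\rfloor$. This inequality holds if $qd>F$, if $2d\geq F$, or if $F\leq g+1$.
\item For a general pointed curve, weighted $N_p$ holds if and only if $p<b$ when $b>0$, and if and only if $p<d$ when $b=0$.
\end{enumerate}
\end{theoremalpha}

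For a general pointed curve, then, the index in \cite[Theorem C]{BCS} is optimal, and (c) supplies the exact index for all $d\leq g$ as well. In characteristic $0$, every point of a general curve has $F\leq g+1$, so (b) applies there. The factor $3/2$ cannot be lowered, by Example \ref{ex:sharp}.

We do not compute the Betti numbers of $B$ in Theorem \ref{thm:C}(b). For $d>g$ this is the classical case in which all weights are $1$. For $d\leq g$, the theorem shows that the missing numbers include the generic Betti numbers of curvilinear schemes, and the naive prediction for those is false (Remark \ref{rem:MRC}).

\subsection{Examples}

\begin{example}
For a general pointed curve of genus $8$, the ring $R_d$ is generated in degree $1$ exactly when $d\geq13$. For smaller $d$, the largest $p$ for which weighted $N_p$ holds is as follows.
\[
\begin{array}{c|cccccccccccc}
d&1&2&3&4&5&6&7&8&9&10&11&12\\ \hline
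D&17&9&6&5&4&4&4&3&2&2&2&2\\
w&17&9&6&5&4&3&3&3&2&2&2&2\\
p&0&1&1&3&1&5&6&7&7&6&4&1
\end{array}
\]
For $d=12$ the weights are $(1^5,2^2)$, and Theorem \ref{thm:C}(a) gives the Betti table
\[
\begin{array}{r|cccccc}
&0&1&2&3&4&5\\ \hline
0&1&\cdot&\cdot&\cdot&\cdot&\cdot\\
1&\cdot&\cdot&\cdot&\cdot&\cdot&\cdot\\
2&\cdot&16&21&8&\cdot&\cdot\\
3&\cdot&3&32&42&16&\cdot\\
4&\cdot&\cdot&2&16&21&8
\end{array}
\]
In genus $4$, the same formula reproduces the tables for $d=3$ and $d=7$ that were found by computer in \cite[Figure 2]{BCS}.
\end{example}

\subsection*{Organization}
Section \ref{sec:prelim} recalls the Artinian reduction of $R_d$. Section \ref{sec:ends} treats arbitrary pointed curves and proves Theorems \ref{thm:B} and \ref{thm:D}(a),(b). Section \ref{sec:ordinary} describes the resolution at an ordinary point. Section \ref{sec:general} proves the maximal rank theorem and completes the proofs of Theorems \ref{thm:A}, \ref{thm:C} and \ref{thm:D}.

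\section{Preliminaries}\label{sec:prelim}

\subsection{The Artinian reduction}
Put $e=qd$ and $\Ap=\{n\in H(P)\mid n-e\notin H(P)\}$. Let $x$ be the constant function $1$, viewed in degree $1$ of $R_d$. Let $z$ be an element of degree $q$ with a pole of order exactly $e$. Let $T=k[y_1,\dots,y_s]$, where $\deg y_a=v_a$, and let $\m$ be its homogeneous maximal ideal. We use the following facts from \cite[Propositions 3.2, 3.8 and 3.9]{BCS}.

\begin{proposition}\label{prop:BCS}
The ring $R_d$ is Cohen--Macaulay of dimension $2$. The elements $x,z$ form a regular sequence and belong to a minimal generating set. The quotient $A=R_d/(x,z)$ has a presentation $T/I$ with $I\subseteq\m^2$, and $\beta_{i,j}=\beta^T_{i,j}(A)$. A basis of $A$ is obtained by choosing, for each $n\in\Ap$, a function in $(R_d)_{\lceil n/d\rceil}$ with pole order $n$. The top degree of $A$ is $D$.
\end{proposition}

We write $\fa=A_+$. Since $\dim_kA=e\geq2$, we have $s\geq1$.

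\begin{lemma}\label{lem:top}
If $w\geq2$, then $w>q$. In all cases $v_s=w$.
\end{lemma}

\begin{proof}
Both claims are clear if $q=1$, so let $q\geq2$. By the definition of $q$, every section of $\OO_C(mdP)$ with $0<m<q$ vanishes at $P$. If all generators had degree at most $q$, the same would hold for every $m$ not divisible by $q$. This is false for large $m$.
\end{proof}

\subsection{Betti polynomials}
For a finitely generated graded $T$-module $M$, put $\cP_M=\sum\beta^T_{i,j}(M)u^it^j$. We compute $\Tor^T(M,k)$ with the Koszul complex $K(M)$. Its term $K_i(M)$ is spanned by the elements $\ee_J\otimes f$ with $|J|=i$ and $f\in M$, where $\deg\ee_J=v_J$. In particular $\cP_k=\Lambda_\vv$.

\begin{lemma}\label{lem:poly}
For any graded quotient $A=T/I$ with $I\subseteq\m^2$, we have
\[
\cP_A=1+\cP_{\fa}-(\Lambda_\vv-1)/u .
\]
For $i\geq1$, the number $\beta_{i,j}(T/\m^2)$ counts the pairs $(J,a)$ with $|J|=i$, $a\geq\min J$ and $v_J+v_a=j$.
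\end{lemma}

\begin{proof}
The $y_a$ are linearly independent modulo $\fa^2$, so every cycle in $K_i(A)$ with $i\geq1$ has coefficients in $\fa$. Hence $\Tor_i(A,k)\to\Tor_i(k,k)$ is zero for $i\geq1$. The formula now follows from $0\to\fa\to A\to k\to0$. For $A=T/\m^2$, the polynomial $\cP_\fa=\Lambda_\vv\sum_at^{v_a}$ counts all pairs $(J,a)$. The polynomial $(\Lambda_\vv-1)/u$ counts the pairs in which $a$ is smaller than every element of $J$.
\end{proof}

\section{The ends of the Betti table}\label{sec:ends}

In this section $(C,P)$ is arbitrary.

\subsection{Betti support}
The first lemma is a weighted form of the order ideal principle of Evans and Griffith \cite{EG}. In this setting it has a short proof.

\begin{lemma}\label{lem:step}
Let $M$ be a finitely generated graded $T$-module, and let $\sigma_i(M)$ be the least degree of $\Tor_i(M,k)$. If $i\geq1$ and $\Tor_i(M,k)\neq0$, then $\sigma_i(M)\geq\sigma_{i-1}(M)+v_i$.
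\end{lemma}

\begin{proof}
Let $G$ be the minimal resolution of $M$, and take a basis element of $G_i$ of degree $\sigma_i(M)$. If the inequality fails, the coefficients of its differential have degree less than $v_i$. They therefore lie in $\mathfrak p=(y_1,\dots,y_{i-1})$. The basis element is then a cycle in $G/\mathfrak pG$, and by minimality it is not a boundary. But $\Tor_i(M,T/\mathfrak p)=0$, because $T/\mathfrak p$ has projective dimension $i-1$.
\end{proof}

\begin{proposition}\label{prop:high}
If $i\geq1$ and $j>\vv^{i-1}+\lfloor3D/2\rfloor$, then $\Tor_i(A,k)_j\cong\Tor_i(T/\m^2,k)_j$.
\end{proposition}

\begin{proof}
Use the sequence $0\to\fa^2\to A\to T/\m^2\to0$. Since $j>\vv^{i-1}+D$, we have $K_{i-1}(\fa^2)_j=0$, so the natural map is surjective. For injectivity, we show that every element of $K_i(\fa^2)_j$ is a boundary in $K(A)$.

This space is spanned by nonzero elements $\ee_J\otimes y_cf$, where $f$ is a monomial and $\deg f\geq v_c$. Since $y_cf\neq0$, we have $v_c\leq\lfloor D/2\rfloor$. For each $a\in J$,
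\[
\deg(y_af)=j-v_{J\setminus\{a\}}-v_c\geq j-\vv^{i-1}-\lfloor D/2\rfloor>D,
\]
so $y_af=0$ in $A$. It follows that $c\notin J$ and that $\ee_J\otimes y_cf$ is the boundary of $(\ee_c\wedge\ee_J)\otimes f$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Part (b) follows from Proposition \ref{prop:high} and Lemma \ref{lem:poly}.

Lemma \ref{lem:step} for $M=A$ shows that $\sigma_i-\vv_i$ is nondecreasing. The dual of the minimal resolution of $A$ is the minimal resolution of $\omega=\Ext^s_T(A,T)$, so $\sigma_{s-i}(\omega)=-\tau_i$. The lemma for $M=\omega$ gives $\tau_{i+1}\geq\tau_i+v_{s-i}$. Thus $\tau_i-\vv^i$ is nondecreasing.

The ideal $I\subseteq\m^2$ contains a power of $y_s$, so one of its minimal generators has a term $y_s^n$ with $n\geq2$. Hence $\tau_1\geq2w$, and monotonicity gives $\tau_i-\vv^i\geq w$.

The bound $\tau_i\leq\vv^i+D$ is part of \eqref{eq:BCS}. Finally, (b) gives
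\[
\tau_i\leq\max\{\vv^i+w,\ \vv^{i-1}+\lfloor3D/2\rfloor\},
\]
and $\vv^{i-1}=\vv^i-v_{s-i+1}$.
\end{proof}

\subsection{The weighted $N_p$ condition}

\begin{proof}[Proof of Theorem \ref{thm:D}(a),(b)]
By Lemma \ref{lem:top}, all $\mu$ entries of $\ww$ equal to $w$ belong to $\vv$. Theorem \ref{thm:B} gives $\tau_\mu\geq(\mu+1)w>\ww^{\mu+1}$, which proves (a). If $2w\geq\lfloor3D/2\rfloor$ and $1\leq i<\mu$, it gives $\tau_i=(i+1)w=\ww^{i+1}$.

Since $w\geq2$, the inequality $2w\geq\lfloor3D/2\rfloor$ follows from $D\leq w+1$. We check the latter in each of the three cases.

Suppose $qd>F$, so that $D\leq2q$. If $q=1$ we are done. If $q\geq2$, every product of total degree $2q-1$ of two elements of positive degree has a factor of degree less than $q$. Such a product vanishes at $P$ as a section. But $(2q-1)d\in H(P)$, so there is a minimal generator of degree $2q-1$, and $w\geq D-1$.

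We may now assume $qd<F$, as $F$ is a gap. If $2d\geq F$, then $q=1$ and $D\leq3\leq w+1$. If $F\leq g+1$, then $e$ is the only positive element of $H(P)$ below $F$, so all nonzero elements of $\Ap$ exceed $F$. Hence $v_1\geq\lceil F/d\rceil>q$ and $2v_1>D$. This forces $\fa^2=0$ and $w=D$.
\end{proof}

\begin{example}\label{ex:sharp}
Let $k=\mathbb C$, and choose integers $c<w<2c$. Put
\[
H=\{0,\ 5c-1,\ 10c-2,\ 5w-3,\ 5w-4\}+5\mathbb Z_{\geq0}.
\]
A sum of two nonzero elements of the displayed set is either $10c-2$ or larger than $10c-2$, so $H$ is a semigroup. Every numerical semigroup with least positive element $5$ is a Weierstrass semigroup \cite{Ko}, so $H=H(P)$ for some $(C,P)$.

Take $d=5$. Then $q=1$ and $D=2c$. By Proposition \ref{prop:BCS}, the algebra $A$ has a basis $1,y_1,y_2,y_3,y_1^2$ with degrees $0,c,w,w,2c$. All other products vanish for degree reasons. Thus $\ww=(1,1,c,w,w)$ and
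\[
I=(y_1^3,\ y_1y_2,\ y_1y_3,\ y_2^2,\ y_2y_3,\ y_3^2),\qquad \tau_1=\max\{2w,3c\}.
\]
Here $\mu=2$, and weighted $N_1$ holds if and only if $2w\geq3D/2$. The upper bound of Theorem \ref{thm:B}(a) is attained for $i=1$, and hence for $i=2$ by monotonicity. It is attained for $i=3$ because $\Tor_3(A,k)$ is the socle of $A$, shifted by $\vv^3$.
\end{example}

\section{Ordinary points}\label{sec:ordinary}

In this section $P$ is ordinary, and $r,\gamma$ are as in \eqref{eq:rgamma}, so that $e=g+r$. Let $Z$ be the subscheme $dP$. After trivializing $\OO_C(P)$ near $P$, let $W\subseteq\OO_Z$ be the image of $H^0(\OO_C(eP))$. The kernel of this restriction is $H^0(\OO_C((e-d)P))=k$, so $\dim W=r$. Write $W^2$ for the span of the products of two elements of $W$. Let
\[
B=k\oplus A_q\oplus A_q^2\subseteq A .
\]
In the notation $\beta_{i,j}(B)$, we regard $B$ as a standard graded quotient of $\Sym A_q$.

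\begin{proposition}\label{prop:ordinary}
The weights of $R_d$ are
\[
\bigl(1,\ q^{\,r},\ (q+1)^d,\dots,(2q-1)^d,\ (2q)^b\bigr),\qquad b=d-\dim W^2,
\]
and $B$ has Hilbert function $(1,r-1,\gamma-b)$. If $b=0$, then $W$ embeds $Z$ in $\PP^{r-1}$, and $B$ has the Betti numbers of the homogeneous coordinate ring of $Z$.
\end{proposition}

\begin{proof}
We have $\Ap=\{0\}\cup[g+1,e-1]\cup[e+1,e+g]$. Thus $A$ has Hilbert series
\[
1+(r-1)t^q+d\,(t^{q+1}+\dots+t^{2q-1})+\gamma t^{2q}.
\]
It follows that $\fa^2=A_q^2\subseteq A_{2q}$. This gives the weights, with $b=\dim A_{2q}/A_q^2$.

Now $(R_d/x)_q=W$. Also $(R_d/x)_{2q}=\OO_Z$, because $2e-d\geq e>g$ makes $\OO_C((2e-d)P)$ nonspecial. Therefore $A_q=W/kz$, $A_{2q}=\OO_Z/zW$ and $A_q^2=W^2/zW$. In particular $b=d-\dim W^2$.

Suppose $b=0$. Since $z$ is a unit in $\OO_Z$, the space $W$ embeds $Z$ with homogeneous coordinate ring $k\oplus W\oplus\OO_Z\oplus\OO_Z\oplus\cdots$. The quotient of this ring by the linear nonzerodivisor $z$ is $B$.
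\end{proof}

The algebra $A$ is the fiber product over $k$ of $B$ and a square-zero algebra, and we use the standard decomposition of the maximal ideal of such a product.

\begin{proposition}\label{prop:formula}
Formula \eqref{eq:formula} holds at every ordinary point.
\end{proposition}

\begin{proof}
The variables of weight $q$ in $T$ are $y_1,\dots,y_{r-1}$. Let $T_0$ be the subring they generate, and put $\Lambda_0=(1+ut^q)^{r-1}$. Let $U\subseteq A$ be the span of $y_r,\dots,y_s$, and let $\fb=B_+$. For degree reasons $U\fa=0$, so $\fa=\fb\oplus U$ as $T$-modules. The variables $y_r,\dots,y_s$ act as zero on $\fb$, and all variables act as zero on $U$. Hence
\[
\cP^T_\fa=\Lambda_{\vv'}\cP^{T_0}_\fb+\Lambda_\vv\sum_{v\in\vv'}t^v.
\]
By Lemma \ref{lem:poly} over $T_0$, we have $\cP^{T_0}_\fb=\cP^{T_0}_B-1+(\Lambda_0-1)/u$. Substitute this, apply Lemma \ref{lem:poly} over $T$, and use $\Lambda_\vv=\Lambda_0\Lambda_{\vv'}$.
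\end{proof}

\begin{corollary}\label{cor:support}
Suppose $w\geq2$, and let $n\geq1$ be the length of $\vv'$. For $1\leq i\leq s$, we have $\beta_{i,j}\neq0$ exactly in the following cases:
\begin{enumerate}
\item $\vv_i+q+1\leq j\leq\vv^i+w$;
\item $j=\vv_i+q$, $r\geq2$, and $\beta_{i',i'+1}(B)\neq0$ for $i'=\min\{i,r-1\}$;
\item $j=\vv^i+w+1$, $b=0$, $i>n$, and $\beta_{i-n,\,i-n+2}(B)\neq0$.
\end{enumerate}
\end{corollary}

\begin{proof}
Consider first the second and third terms of \eqref{eq:formula}. Together they count, in column $i$, the pairs $(J,a)$ with $|J|=i$ and $a\geq\max\{r,\min J\}$, in degree $v_J+v_a$. If $r\leq a<\min J$, exchanging $a$ with an element of $J$ produces such a pair. So every degree $v_J+v_a$ with $a\geq r$ occurs. Consecutive entries of $\vv$ differ by at most $1$, so the sums $v_J$ fill the interval $[\vv_i,\vv^i]$. The weights $v_a$ with $a\geq r$ fill $[q+1,w]$. These terms therefore contribute exactly the degrees in (a).

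Now take $J$ with $|J|=i$ containing exactly $i'\geq1$ indices less than $r$. The last term of \eqref{eq:formula} contributes the degree $v_J+q$ if $\beta_{i',i'+1}(B)\neq0$, and the degree $v_J+2q$ if $\beta_{i',i'+2}(B)\neq0$. It contributes nothing else, as $B$ vanishes above degree $2$.

The degree $v_J+q$ lies outside (a) only when $v_J=\vv_i$, and such $J$ have $i'=\min\{i,r-1\}$. We have $w=2q$ if $b>0$, and $w=2q-1$ if $b=0$. So $v_J+2q$ lies outside (a) only when $b=0$ and $v_J=\vv^i$, and such $J$ have $i'=i-n$.
\end{proof}

\section{General pointed curves}\label{sec:general}

Let $\mathcal U\subseteq\overline{\mathcal M}_{g,1}$ be the open substack of irreducible stable pointed curves $(X,P)$ with $h^1(\OO_X(gP))=0$. Its smooth members are the ordinary pointed curves. For $n\geq g$, the spaces $H^0(\OO_X(nP))$ form a vector bundle on $\mathcal U$. The stack $\overline{\mathcal M}_{g,1}$ is irreducible in every characteristic \cite{DM}. An open condition on $\mathcal U$ therefore holds for a general pointed curve as soon as it holds for one nodal curve in $\mathcal U$.

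\subsection{A block determinant}
The following lemma isolates one part of a determinant by means of convex weights. It is in the spirit of the independence arguments on chains of curves in \cite{JP,LOTZ}.

\begin{lemma}\label{lem:block}
Let $0=n_0\leq n_1\leq\dots\leq n_{\ell-1}$ be integers with $n_{\rho+1}-n_\rho\leq1$ and $\ell-1-n_{\ell-1}\leq g$. Then $0\leq\rho-n_\rho\leq g$ for all $\rho$. Fix $N\geq g+n_{\ell-1}$ and scalars $c_\rho(m)$, and put
\[
G_\rho=\sum_{m=0}^gc_\rho(m)\,h_m\,\xi^{N-n_\rho-m}\qquad(0\leq\rho<\ell).
\]
Suppose that for each $n$ the square matrix $\bigl(c_\rho(\kappa-n)\bigr)$, indexed by the $\rho,\kappa$ with $n_\rho=n_\kappa=n$, is invertible. Then for general $(h_0,\dots,h_g)\in k^{g+1}$, every nontrivial linear combination of the $G_\rho$ is nonzero and has degree greater than $N-\ell$.
\end{lemma}

\begin{proof}
The first claim holds because $\rho-n_\rho$ is nondecreasing. For the second, put $c_\rho(m)=0$ for $m\notin[0,g]$. We must show that the determinant of the coefficients of $\xi^N,\dots,\xi^{N-\ell+1}$ in the $G_\rho$ is a nonzero polynomial in the $h_m$.

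Substitute $h_m=\eta^{m^2}$, where $\eta$ is an indeterminate. A permutation $\varpi$ contributes
\[
\operatorname{sgn}(\varpi)\prod_\rho c_\rho(\varpi(\rho)-n_\rho)\cdot\eta^{\sum_\rho(\varpi(\rho)-n_\rho)^2}.
\]
If $n_\rho<n_{\rho'}$ and $\varpi(\rho)>\varpi(\rho')$, then exchanging these two values strictly lowers the exponent. So the exponent is least exactly when $\varpi$ preserves each set $\{\rho\mid n_\rho=n\}$. The coefficient of this least power of $\eta$ is the product of the determinants in the hypothesis.
\end{proof}

\subsection{Maximal rank}
Fix $r\geq1$ and put $e=g+r$. Choose $\lambda\in k^\times$ with $\lambda^m\neq1$ for $1\leq m\leq2e$. Let
\[
h=\sum_{m=0}^gh_m\xi^{g-m}
\]
be a general polynomial, with roots $a_1,\dots,a_g$. The $2g$ numbers $a_l,\lambda a_l$ are distinct and nonzero. Let $X$ be obtained from $\PP^1$ by identifying $a_l$ with $\lambda a_l$ for each $l$, and let $P=\infty$. With $\Delta f=f(\lambda\xi)-f(\xi)$, we have
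\[
H^0(\OO_X(nP))=\{f\in k[\xi]\mid \deg f\leq n,\ \xi h\text{ divides }\Delta f\}.
\]
A nonconstant $f$ of degree at most $g$ has $\deg\Delta f=\deg f$, so it does not satisfy this condition. Hence $h^0(\OO_X(gP))=1$ and $(X,P)\in\mathcal U$. In particular, a general pointed curve is ordinary.

For $0\leq i<r$, put
\begin{equation}\label{eq:fi}
f_i=\sum_{m=0}^g\frac{h_m}{\lambda^{e-i-m}-1}\,\xi^{e-i-m},\qquad\text{so that}\quad\Delta f_i=\xi^{r-i}h.
\end{equation}
Together with $1$, these polynomials form a basis of $H^0(\OO_X(eP))$.

\begin{theorem}\label{thm:maxrank}
Let $(C,P)$ be a general pointed curve of genus $g$. For $1\leq\ell\leq e$, the map
\[
\Sym^2H^0(\OO_C(eP))\longrightarrow H^0\bigl(\OO_C(2eP)|_{\ell P}\bigr)
\]
has rank $\min\{\ell,\binom{r+1}2\}$.
\end{theorem}

\begin{proof}
Since $e\leq2e-\ell$, products with the constant function map to zero. This gives the upper bound. The rank is nondecreasing in $\ell$, so we may assume $\ell\leq\binom{r+1}2$. Surjectivity is an open condition on $\mathcal U$. It thus suffices to find $\ell$ products $f_if_j$ on $X$ all of whose nontrivial combinations have degree greater than $2e-\ell$.

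We have $\Delta(f_if_j)=f_j\Delta f_i+f_i\Delta f_j+\Delta f_i\,\Delta f_j$. By \eqref{eq:fi}, this equals $hG_{ij}$, where
\[
G_{ij}=\sum_{m=0}^gc_{ij}(m)\,h_m\,\xi^{e+r-(i+j)-m},\qquad
c_{ij}(m)=\frac1{\lambda^{e-i-m}-1}+\frac1{\lambda^{e-j-m}-1}+1 .
\]
The polynomial $G_{ij}$ is linear in $h$, so we can apply Lemma \ref{lem:block} with $N=e+r$.

Take the first $\ell$ pairs $(i,j)$ with $0\leq i\leq j<r$ in lexicographic order. The first $r$ pairs in this order have sums $0,\dots,r-1$, and each later sum exceeds the previous maximum by at most $1$. So the sums of the chosen pairs fill an interval $[0,n_*]$ with $n_*\geq\min\{\ell,r\}-1$. Sort the chosen pairs by their sums $n_\rho$. Since $\ell\leq g+r$, we have $\ell-1-n_*\leq g$, as the lemma requires.

It remains to check the blocks. Fix $n=i+j$, and put $\theta(\nu)=\lambda^{\nu-n}+\lambda^{-\nu}$. Then $\theta(j)=\lambda^{-i}+\lambda^{-j}$. With $\nu=e-m$, we find
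\begin{equation}\label{eq:cauchy}
c_{ij}(m)=\frac{\lambda^{2\nu-n}-1}{(\lambda^{\nu-i}-1)(\lambda^{\nu-j}-1)}=\frac{\lambda^{\nu-n}-\lambda^{-\nu}}{\theta(\nu)-\theta(j)}.
\end{equation}
Here $n/2\leq j<r\leq\nu\leq e$, so the numerator is nonzero. The identity
\[
\theta(\nu)-\theta(\nu')=(\lambda^\nu-\lambda^{\nu'})(\lambda^{-n}-\lambda^{-\nu-\nu'})
\]
shows that $\theta$ is injective on the integers in $[n/2,e]$. Within a block, the rows have distinct $j$ and the columns have distinct $\nu$. By \eqref{eq:cauchy}, the block is a Cauchy matrix with distinct parameters and with its columns scaled by nonzero constants. It is therefore invertible.

By Lemma \ref{lem:block}, any nontrivial combination $f$ of the chosen products satisfies
\[
\deg f\geq\deg\Delta f>g+(e+r-\ell)=2e-\ell.\qedhere
\]
\end{proof}

\begin{proof}[Proofs of Theorems \ref{thm:A}, \ref{thm:C}(a),(c) and \ref{thm:D}(c)]
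Apply Theorem \ref{thm:maxrank} with $e=qd$ and $\ell=d$. It gives $\dim W^2=\min\{d,\binom{r+1}2\}$. Since $d-\binom{r+1}2=\gamma-\binom r2$, Theorem \ref{thm:A} follows from Proposition \ref{prop:ordinary}.

Formula \eqref{eq:formula} is Proposition \ref{prop:formula}. If $\gamma\geq\binom r2$, then $\dim A_q^2=\binom r2$, so $B$ is the quotient of a polynomial ring in $r-1$ variables by the cube of its maximal ideal. The Eagon--Northcott complex gives the Betti numbers in Theorem \ref{thm:C}(a). If $d>g$ and $w\geq2$, then $b>0$, so we are in this case.

Theorem \ref{thm:C}(c) follows from Corollary \ref{cor:support}. For $i=1$, case (c) of the corollary cannot occur, and $\beta_{1,2}(B)=\binom r2-\gamma+b$ is positive exactly when $\gamma<\binom r2$.

Finally, $F=g$, so Theorem \ref{thm:D}(a),(b) apply. If $b>0$, then $\mu=b$. If $b=0$ and $w\geq2$, then $q\geq2$, $w=2q-1$ and $\mu=d$.
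\end{proof}

\subsection{Curvilinear schemes}
Suppose $\gamma<\binom r2$, so that $b=0$ for a general pointed curve. The first assertion of Theorem \ref{thm:C}(b) is contained in Proposition \ref{prop:ordinary}. We now prove the second.

\begin{theorem}\label{thm:universal}
Suppose that $\operatorname{char}k=0$, $\gamma<\binom r2$ and $g\geq r\gamma$. For a general pointed curve, $Z\subset\PP^{r-1}$ has the Betti numbers of a general embedding of $\operatorname{Spec}k[\pi]/(\pi^d)$ in $\PP^{r-1}$.
\end{theorem}

\begin{proof}
Let $\mathbb G$ be the Grassmannian of $r$-dimensional subspaces of $k[\pi]/(\pi^d)$. If $\gamma=0$, it is a point, so assume $\gamma\geq1$. Consider the subspaces $W$ that contain a unit and satisfy $W^2=k[\pi]/(\pi^d)$. They form an open set, which is nonempty by Theorem \ref{thm:maxrank}. Let $\Omega$ be its dense open subset on which the Betti numbers take their generic values. The set $\Omega$ is stable under multiplication by units and under automorphisms of $k[\pi]/(\pi^d)$. So $W\in\Omega$ is a well-defined open condition on $\mathcal U$, and it suffices to find one nodal curve satisfying it.

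Let $\Pi_n$ be the space of polynomials in $\xi$ of degree at most $n$ with no constant term. For the curve obtained by identifying $a_l$ with $a_l'$ for $1\leq l\leq g$, define
\[
\ev\colon\Pi_e\to k^g,\qquad f\mapsto\bigl(f(a_l')-f(a_l)\bigr)_l .
\]
The curve, marked at $\infty$, lies in $\mathcal U$ when $\ev$ is bijective on $\Pi_g$. In that case $W$ is the image of $\ker\ev$ in $\Pi_e/\Pi_{g-\gamma}\cong k[\pi]/(\pi^d)$, where $\pi=1/\xi$. This defines a morphism $\Phi$ from an open subset of $\mathbb A^{2g}$ to $\mathbb G$. We show that $\Phi$ is dominant by proving that $d\Phi$ is surjective at the curve $X$, where $a'_l=\lambda a_l$.

The tangent space of $\mathbb G$ at $W$ is $\Hom(W,k^g/\ev(\Pi_{g-\gamma}))$. Differentiating $\ev(f)=0$ shows that $d\Phi(\partial/\partial a_l)$ sends $f\in\ker\ev$ to $f'(a_l)$ times the $l$-th basis vector. The space $\ev(\Pi_{g-\gamma})$ is spanned by the vectors $(a_l^m)_l$ with $1\leq m\leq g-\gamma$. Since $\sum_la_l^m/h'(a_l)=0$ for $0\leq m\leq g-2$, its annihilator has the basis
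\[
\omega_j=\bigl(a_l^{\gamma-2-j}/h'(a_l)\bigr)_l,\qquad0\leq j<\gamma .
\]
A cotangent vector $\sum\alpha_{ij}f_i\otimes\omega_j$ thus kills all $d\Phi(\partial/\partial a_l)$ exactly when $\xi h$ divides $\sum\alpha_{ij}\xi^{\gamma-j}f_i'$. This polynomial has degree at most $g+d-1$. So it suffices to prove that the polynomials
\begin{align*}
\xi^{\gamma-j}f_i'&=\sum_m\phi(e-i-m)\,h_m\,\xi^{g+d-1-(i+j)-m}&&(0\leq i<r,\ 0\leq j<\gamma),\\
\xi^{d-1-n}h&=\sum_mh_m\,\xi^{g+d-1-n-m}&&(0\leq n\leq d-2)
\end{align*}
are linearly independent, where $\phi(\nu)=\nu/(\lambda^\nu-1)$.

Apply Lemma \ref{lem:block} with $N=g+d-1$ and $\ell=r\gamma+d-1$. The $n_\rho$ fill $[0,d-2]$, and $\ell-1-(d-2)=r\gamma\leq g$. After reordering, each block consists of a row of ones and a matrix $(\phi(\nu_0+\alpha+\beta))$, where $0\leq\alpha<p$ and $0\leq\beta\leq p$ for some $p,\nu_0\geq1$. Let $\delta$ be the forward difference operator. Taking differences of rows and of columns turns the determinant of the block into
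\[
\pm\det\bigl((\delta^{\alpha+\beta+1}\phi)(\nu_0)\bigr)_{0\leq\alpha,\beta<p}\in\mathbb Q(\lambda).
\]
Put $\lambda=\exp\eta$. Then $\phi(\nu)=\sum_{n\geq0}\mathsf B_n\eta^{n-1}\nu^n/n!$, where the $\mathsf B_n$ are the Bernoulli numbers. Hence $(\delta^n\phi)(\nu_0)=\mathsf B_n\eta^{n-1}+O(\eta^n)$. Up to sign, the coefficient of $\eta^{p(p-1)}$ in our determinant is the classical Hankel determinant \cite[Theorem 53]{Kr}
\[
\det(\mathsf B_{\alpha+\beta+1})_{0\leq\alpha,\beta<p}=\frac{(-1)^{\binom{p+1}2}}2\prod_{i=1}^{p-1}\frac{i!^3\,(i+1)!^3}{(2i+1)!\,(2i+2)!}\neq0 .
\]
So all blocks are invertible for all but finitely many $\lambda$, and the lemma gives the required independence.
\end{proof}

\begin{remark}\label{rem:MRC}
One might expect that $\beta_{i,i+2}(B)\,\beta_{i+1,i+2}(B)=0$ for all $i$ when $(C,P)$ is general. This would determine the whole Betti table of $R_d$, but it is false. Let $\operatorname{char}k=0$, $d=11$, and $g\equiv4\pmod{11}$ with $g\geq15$. Then $Z\subset\PP^6$ is smoothable and has the Hilbert function of $11$ general points. Its Betti numbers are therefore at least those of $11$ general points of $\PP^6$. For those points one of the corresponding products is nonzero, by Schreyer's counterexample to the minimal resolution conjecture; see \cite{EP,EPSW}.
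\end{remark}

\end{document}
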